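\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.5cm,top=3cm, bottom=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\weight}{\mathrm{w}}
\DeclareMathOperator{\per}{per}

\title{Cycles of Asymptotically Optimal Length in Eulerian Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eulerian digraphs with average degree $d$ were recently shown to contain cycles of length $\Omega(d)$. We determine the optimal constant whenever the maximum degree is $o(d^2)$: there is a cycle of length at least $(1-o(1))d$, and of length at least $(2-o(1))d$ if the digraph is oriented. The number of vertices is arbitrary. In this range, the second bound gives an asymptotic form of a conjecture of Mubayi and Verstra\"ete, with a cycle in place of a path.
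\end{abstract}

\section{Introduction}

The average degree of a graph controls the length of its longest cycle. By a theorem of Erd\H{o}s and Gallai~\cite{EG59}, average degree $d\ge 2$ forces a cycle of length greater than $d$, and cliques show that nothing more is true. A dense digraph, on the other hand, may have no cycle at all. Bollob\'as and Scott~\cite{BS96} conjectured that a linear bound is restored for Eulerian digraphs.\footnote{Unless stated otherwise, digraphs have no loops or parallel edges. A digraph is \emph{oriented} if it also has no cycle of length two. It is \emph{Eulerian} if every vertex $v$ has the same in- and out-degree $d(v)$; we do not require connectivity. We write $d$ for the average and $\Delta$ for the maximum of $d(v)$. Paths and cycles are directed.}

Huang, Ma, Shapira, Sudakov and Yuster~\cite{HMSSY13} found cycles of length $\Omega(\sqrt d)$ (see also~\cite{AGHY25}), and Knierim, Larcher, Martinsson and Noever~\cite{KLMN21} found cycles of length $\Omega(d/\log\Delta)$. For paths, Janzer, Sudakov and Tomon~\cite{JST21} reached $\Omega(d^{1/2+1/40})$, and Knierim, Larcher and Martinsson~\cite{KLM21} reached $d/(\log d+1)$. Mubayi and Verstra\"ete~\cite{MV26} then presented a proof, found by GPT-6 Astra, that there is always a path of length at least $d$ (see also~\cite{RS26}). They conjectured that $2d$ is the truth for oriented graphs, and reported a bound of $(2\log 2)d$. Finally, Bai and Wu~\cite{BW26} proved the conjecture of Bollob\'as and Scott by finding a cycle of length $cd$, where $c$ is a small absolute constant.

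This leaves the question of whether the Erd\H{o}s--Gallai bound itself carries over to cycles in Eulerian digraphs. The complete digraph with average degree $d$ has $d+1$ vertices, and a regular tournament has $2d+1$. We show that these two examples are asymptotically extremal, unless some vertex has degree $\Omega(d^2)$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $G$ be an Eulerian digraph with average degree $d>0$ and maximum degree at most $\delta d^2$. Then $G$ has a cycle of length at least $(1-\eps)d$. If $G$ is oriented, then it has a cycle of length at least $(1-\eps)2d$.
\end{theorem}

Since $\Delta<n$, the theorem covers in particular all $n$-vertex Eulerian digraphs with $\omega(n^{3/2})$ edges. If $G$ is connected, it also gives paths of asymptotically optimal length from any prescribed vertex, which is the setting of~\cite{JST21}.

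For the proof, we take short cycles out of $G$ for as long as we can, and treat these cycles and the remainder separately. The short cycles are handled by the following result, which needs no assumption on the degrees.

\begin{theorem}\label{thm:short}
For every $\eps>0$ there is $K>0$ with the following property. Let $G$ be an $n$-vertex digraph with non-negative edge weights in which every cycle has weight at most $1$. From any family of edge-disjoint cycles of $G$ we can discard at most $Kn$ cycles so that the others have total weight at most $(1+\eps)n$, and at most $(1/2+\eps)n$ if $G$ is oriented.
\end{theorem}

If $G$ has no long cycle, then all cycles of the remainder have comparable lengths. Our second ingredient says that such a digraph is sparse or has a vertex of very large degree.

\begin{theorem}\label{thm:girth}
For every $\eta\in(0,1]$ there is $\delta>0$ with the following property. Let $k>0$ and let $G$ be an Eulerian digraph with average degree at least $\eta k$ in which all cycles have length between $\eta k$ and $k$. Then $\Delta>\delta k^2$.
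\end{theorem}

The order $k^2$ is optimal. For $k\ge5$, take classes $V_0,\dots,V_{k-1}$ of sizes $1,k^2,k,\dots,k,k^2$, and distribute $k^2$ edges evenly from each class to the next one, cyclically. Every cycle has length $k$, the average degree exceeds $k/3$, and $\Delta=k^2$. Digraphs of this kind are the only reason for the degree condition in Theorem~\ref{thm:main}. We expect that the condition is unnecessary, but we have not been able to remove it.

The proof of Theorem~\ref{thm:short} builds on the averaging over random vertex sets in~\cite{MV26}. The idea of closing paths through a root, using levels defined by a random set, is due to Bai and Wu~\cite{BW26}. We use different levels, so that the averaging can be done in the whole digraph without losing a constant factor. The proof of Theorem~\ref{thm:girth} finds disjoint cycles by estimating a permanent. This method goes back at least to Vishnoi~\cite{V12}, and was applied to Eulerian digraphs by Sivashankar~\cite{S26}.

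\section{Proof}

We first explain how the two ingredients fit together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1/2$. Put $a=1/2$ if $G$ is oriented and $a=1$ otherwise, and suppose that no cycle is longer than $k=(1-\eps)d/a$. Let $K$ be given by Theorem~\ref{thm:short} for $\eps/4$, and let $\eta=\eps/(4K+4)$. Remove the edges of cycles shorter than $\eta k$, one cycle at a time, until no such cycle is left. Since $\Delta\le4\delta k^2$, Theorem~\ref{thm:girth} shows that fewer than $\eta kn$ edges remain if $\delta$ is small enough. Now apply Theorem~\ref{thm:short} to the removed cycles, with all weights equal to $1/k$. We obtain the contradiction
\[
dn\le \eta kn+Kn\cdot\eta k+(a+\eps/4)kn=(a+\eps/2)kn\le(1-\eps^2)dn. \qedhere
\]
\end{proof}

\subsection{Closing paths to cycles}

We write $x_+=\max\{x,0\}$, and $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$. A \emph{$p$-random set} contains every vertex independently with probability $p$. An \emph{$S$-path} is a path whose inner vertices all lie in $S$.

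\begin{lemma}\label{lem:levels}
Let $G$ be strongly connected, let $r\in V(G)$ and let $0<\eps\le1/8$. There is a random assignment of levels $\lambda:V(G)\to\mathbb Z$ such that every outcome satisfies \ref{lev:root} and \ref{lev:exit}, and such that \ref{lev:cross} holds.
\begin{enumerate}[label=(\roman*)]
\item\label{lev:root} Every vertex $v$ has a path to $r$ on which all levels are at most $\lambda(v)$.
\item\label{lev:exit} If $v\ne r$ and $S$ is $\eps$-random, then with probability at least $1-\eps$ there is an $S$-path from $v$ to a vertex of lower level.
\item\label{lev:cross} For every $v$ we have $\E\sum_{x\in N^+(v)}(\lambda(v)-\lambda(x))_+\le5/\eps^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We give the vertices real heights $h(v)$ one at a time, starting with $h(r)=0$. Let $X$ be the set of vertices treated so far. For $v\notin X$, consider the $S$-paths of positive length from $v$ whose other vertices all lie in $X$. Let $m_X(v,S)$ be the least height at which such a path ends, or $\infty$ if there is none, and put
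\[
Y_{X,a}(v,S)=\min\{1,(m_X(v,S)+1-a)_+\}.
\]
Let $S$ be $\eps$-random. Take the least $a\ge\max_{x\in X}h(x)$ for which some $v\notin X$ has $\E Y_{X,a}(v,S)\le\eps/2$, and set $h(v)=a$ for one such $v$.

Any $v\notin X$ with an out-neighbour $x\in X$ has $Y_{X,a}(v,S)=0$ for $a\ge h(x)+1$. Hence the process treats all vertices, and $h(v)\le h(x)+1$ for every edge $vx$. Moreover, every $v\ne r$ has positive height and has an out-neighbour that was treated earlier.

Let $\lambda(v)=\lfloor 2h(v)+\zeta\rfloor$, where $\zeta$ is uniform in $[0,1)$. Following earlier out-neighbours gives~\ref{lev:root}. By Markov's inequality, with probability at least $1-\eps$ there is an $S$-path from $v\neq r$ to a vertex of height at most $h(v)-1/2$. This gives~\ref{lev:exit}.

For~\ref{lev:cross} we may assume $v\ne r$. Let $a=h(v)$, $X=\{x:h(x)<a\}$ and $Y(S)=Y_{X,a}(v,S)$. The set $X$ occurred in the process, and the next height chosen was $a$. By minimality and continuity, $\E Y(S)\ge\eps/2$. Let $x\in X-r$ be an out-neighbour of $v$ and put $c_x=a-h(x)\in(0,1]$. Let $X'$ be the set treated before $x$. Since $m_X(v,S+x)\le m_{X'}(x,S)\le h(x)$, we have
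\[
Y(S+x)\le\bigl(Y_{X',h(x)}(x,S)-c_x\bigr)_+\le(1-c_x)\,Y_{X',h(x)}(x,S).
\]
Thus $\E Y(S+x)\le(1-c_x)\eps/2$. As $Y$ is decreasing, it follows that
\[
\E[Y(S-x)-Y(S)]=\eps\,\E[Y(S-x)-Y(S+x)]\ge c_x\eps^2/2 .
\]
A shortest path attaining $m_X(v,S)$ contains only one out-neighbour of $v$. So for each $S$, at most one out-neighbour $x$ has $Y(S-x)\ne Y(S)$. Summing over $x$ gives $\sum_xc_x\le2/\eps^2$. Finally, $\E(\lambda(v)-\lambda(x))_+=2(h(v)-h(x))_+$. Allowing for $x=r$, the expectation in~\ref{lev:cross} is at most $4/\eps^2+2$.
\end{proof}

For Theorem~\ref{thm:short} we only need the next lemma when $H$ is a subgraph of $G$. For Theorem~\ref{thm:girth} we need several vertices of $H$ to represent the same vertex of $G$.

So let $G$ be a digraph, and let $H$ be an Eulerian digraph in which loops and parallel edges are allowed. Let $\pi:V(H)\to V(G)$ be such that every edge $ab$ of $H$ has $\pi(a)\pi(b)\in E(G)$ or $\pi(a)=\pi(b)$. Let $M(a)$ be the largest number of edges from $a$ to a set $\pi^{-1}(x)$, or from such a set to $a$, and let $M=\sum_aM(a)$.

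\begin{lemma}\label{lem:potential}
Let $\weight:E(H)\to[0,1]$. Suppose that every path of $H$ which $\pi$ maps bijectively onto a subpath of a cycle of $G$ has weight at most $1$. Let $0<\eps\le1/8$. Then there are a set $Z$ of at most $21M/\eps^2$ edges of $H$, a number $p\in[2\eps,1-2\eps]$ and increasing functions $f_a:2^{V(G)}\to[0,1]$, for $a\in V(H)$, with the following properties. Let $S\subseteq V(G)$ be $p$-random and write
\[
F_a=\E f_a(S),\quad I_a(x)=\E[f_a(S+x)-f_a(S-x)],\quad c(ab)=(1-p)I_a(\pi(b))+pI_b(\pi(a)).
\]
For every edge $ab\notin Z$, with $u=\pi(a)$ and $v=\pi(b)$, we always have $f_a(S+v)\ge f_b(S-u)$, and
\begin{equation}\label{eq:edge}
(1-4\eps)\weight(ab)\le\E[f_a(S+v)-f_b(S-u)]=F_a-F_b+c(ab).
\end{equation}
Moreover,
\begin{equation}\label{eq:total}
\sum_{ab\in E(H)}c(ab)\le\sum_aM(a)\sum_xI_a(x)\le\frac{M}{1-4\eps}.
\end{equation}
In particular, $\weight(H)\le6000M$.
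\end{lemma}

\begin{proof}
Every edge of $H$ lies on a closed walk, so we may delete all edges of $G$ between different strong components. In each component choose a root. Apply Lemma~\ref{lem:levels} to the component to get levels $\lambda$, and to its reverse to get levels $\lambda'$.

By~\ref{lev:cross}, we can fix $\lambda$ so that the total decrease of $\lambda\circ\pi$ over the edges of $H$ is at most $5M/\eps^2$. As $H$ is Eulerian, the total increase is the same. Hence $\lambda\circ\pi$ changes along at most $10M/\eps^2$ edges. We fix $\lambda'$ in the same way. Let $Z$ consist of the edges along which one of the two levels changes, and of the at most $M$ edges $ab$ with $\pi(a)=\pi(b)$. A \emph{class} is a maximal set of vertices of one component on which $\lambda$ and $\lambda'$ are constant. By~\ref{lev:exit}, each root forms a class of its own.

Call an $S$-path from $u$ to a vertex of lower $\lambda$-level an \emph{$S$-route} from $u$. Let $a\in V(H)$, and let $U$ be the class of $u=\pi(a)$. Consider the paths of $H$ starting at $a$ which $\pi$ maps bijectively onto an initial segment, contained in $U$, of an $S$-route from $u$. Let $f^*_a(S)$ be their largest weight, or $0$ if there is no route. Put $f_a=\min\{1,f_a^*\}$. This function is increasing.

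Let $ab\notin Z$. Then $u=\pi(a)$ and $v=\pi(b)$ are distinct vertices of the same class $U$, so neither is a root. An $(S-u)$-route from $v$ avoids $u$, and prepending $u$ turns it into an $(S+v)$-route. Hence $f_a(S+v)\ge f_b(S-u)$. The difference is at least $\weight(ab)$, provided that
\begin{enumerate}[label=(\alph*)]
\item there is an $(S-u)$-route from $v$, and
\item $f_a^*(S+v)\le1$.
\end{enumerate}
We show that each of these fails with probability at most $2\eps$, for any $p\in[2\eps,1-2\eps]$.

As $p\ge2\eps$, we can couple $S$ with two disjoint subsets, each of which is $\eps$-random. By~\ref{lev:exit}, with probability at least $1-2\eps$ both of them give a route from $v$. One of the two does not contain $u$, which gives~(a).

The same argument applies to the complement of $S$ and to $\lambda'$. So with probability at least $1-2\eps$ there is a path $Q$ from a vertex $y'$ with $\lambda'(y')<\lambda'(u)$ to $u$, with no inner vertex in $S+v$. We claim that this implies~(b). Let $P$ be an initial segment of an $(S+v)$-route from $u$, of positive length and contained in $U$. From the end of $P$, follow the rest of the route. By~\ref{lev:root} we can continue to the root, and from there to $y'$, without meeting $U$. Then follow $Q$. This walk returns to $u$ and avoids the inner vertices of $P$. So $P$ lies on a cycle, and the hypothesis gives~(b).

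This proves the inequality in~\eqref{eq:edge}. The equality follows by conditioning on whether $v$, respectively $u$, lies in $S$. The first inequality in~\eqref{eq:total} follows from the definition of $M(a)$. For the second, note that $\sum_xI_a(x)$ is the derivative of $F_a$ with respect to $p$ (the Margulis--Russo formula). Its integral over $[2\eps,1-2\eps]$ is at most $1$, so a suitable $p$ exists.

Finally, take $\eps=1/8$. Use~\eqref{eq:edge} outside $Z$, and the trivial bound $\weight(ab)/2\le F_a-F_b+2$ on $Z$. When we sum over all edges, the terms $F_a$ cancel. Thus $\weight(H)/2\le2M+2|Z|\le2690M$.
\end{proof}

\subsection{Families of edge-disjoint cycles}

Let $G$ be as in Theorem~\ref{thm:short}, and let $H$ be the union of the given cycles. Apply Lemma~\ref{lem:potential} with some $\eps\le1/8$ and with $\pi$ the inclusion map, so that $M(v)=1$ for all $v\in V(H)$. Discard the at most $21n/\eps^2$ cycles that meet $Z$, and let $\cC$ be the remaining family. Write $T_v=\sum_xI_v(x)$. By~\eqref{eq:total}, $\sum_vT_v\le n/(1-4\eps)\le2n$.

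A \emph{turn} is a triple $(u,x,v)$ of consecutive vertices on a cycle of $\cC$. It is determined by either of its two edges. The factor of two for oriented graphs comes from the fact that, for most turns, $x$ has almost the same influence on $u$ as on $v$.

\begin{lemma}\label{lem:turns}
For $0<z\le1$, at most $1040\,\eps^{-2}z^{-6/7}n$ turns $(u,x,v)$ satisfy $|I_u(x)-I_v(x)|\ge z$.
\end{lemma}

\begin{proof}
Put $\alpha=z^{6/7}$, $\tau=64\eps^{-2}z^{-5/7}$ and $t=128\eps^{-2}z^{-6/7}$. Note that $t\ge2\tau$ and $t^2z>4\tau$.

Consider the pseudometric $D(u,v)=\E|f_u(S)-f_v(S)|$. For an edge $uv$ of $\cC$ we have
\[
f_u(S)-f_v(S)=[f_u(S+v)-f_v(S-u)]-[f_u(S+v)-f_u(S)]-[f_v(S)-f_v(S-u)].
\]
All three brackets are non-negative, so $D(u,v)\le F_u-F_v+2c(uv)$. Hence $D$ sums to at most $4n$ over the edges of $\cC$, and at most $8n/\alpha$ turns contain an edge with $D>\alpha$.

Next, we claim that
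\begin{equation}\label{eq:few}
\text{if $D(y,y')\le6\alpha$, then at most $\tau$ vertices $x$ have $|I_y(x)-I_{y'}(x)|\ge z/2$.}
\end{equation}
Let $\psi=f_y-f_{y'}$, so that $p(1-p)(I_y(x)-I_{y'}(x))=\E[\psi(S)(\mathbf 1_{x\in S}-p)]$. Suppose there are $N$ such vertices $x$. Let $W$ be the sum of $\pm(\mathbf 1_{x\in S}-p)$ over them, with the sign of $I_y(x)-I_{y'}(x)$. Then $\E W^4\le N^2$. Since $p(1-p)\ge\eps$ and $|\psi|\le1$, H\"older's inequality gives $\eps Nz/2\le\E[\psi W]\le(6\alpha)^{3/4}\sqrt N$. This implies~\eqref{eq:few}.

We now count the turns with $I_u(x)-I_v(x)\ge z$ on both of whose edges $D\le\alpha$. Whenever some $u$ is the first vertex of fewer than $t(1+T_u)$ of these turns, delete those turns. Do the same whenever some $v$ is the last vertex of fewer than $t$ of them. In total, at most $4tn$ turns are deleted. We show that none survives.

Suppose otherwise, and from now on consider surviving turns only. Let $x_0$ be the middle vertex of the largest number of turns, say $q$, and let $B$ be the set of the $q$ last vertices of these turns. At least $tq$ turns end in $B$. Let $A$ be the set of their first vertices, and choose $u_0\in A$ with $T_{u_0}$ minimal. Note that $T_{u_0}\ge z$. All vertices of $A\cup B$ are within distance $3\alpha$ of $x_0$, and so within distance $6\alpha$ of $u_0$. Call $x$ \emph{exceptional for} $y$ if $|I_y(x)-I_{u_0}(x)|\ge z/2$.

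In every turn, the middle vertex is exceptional for the first or for the last vertex. So~\eqref{eq:few}, applied to the turns ending in $B$, gives $tq\le\tau(q+|A|)$. Hence $|A|\ge tq/(2\tau)$.

On the other hand, every $u\in A$ starts at least $t(1+T_u)-\tau\ge tT_{u_0}$ turns whose middle vertex $x$ is not exceptional for $u$. Such an $x$ has $I_{u_0}(x)>z/2$. There are at most $2T_{u_0}/z$ vertices with this property, and each is the middle of at most $q$ turns. Hence $|A|\le2q/(tz)$. The two bounds on $|A|$ contradict $t^2z>4\tau$.

Thus at most $(8/\alpha+4t)n$ turns have $I_u(x)-I_v(x)\ge z$. Exchanging the roles of first and last vertices gives the same bound for the other sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Summing~\eqref{eq:edge} over the edges of $\cC$ shows that $\cC$ has weight at most $n/(1-4\eps)^2$.

Now let $G$ be oriented. Choose $z_0\in(0,1]$ so that $\int_0^{z_0}1040\,\eps^{-2}z^{-6/7}\,dz\le\eps$, and discard every cycle containing a turn with $|I_u(x)-I_v(x)|\ge z_0$. By Lemma~\ref{lem:turns}, this discards $O_\eps(n)$ cycles, and $|I_u(x)-I_v(x)|$ sums to at most $\eps n$ over the turns of the remaining family $\cC'$. Summing~\eqref{eq:edge} over $\cC'$ and grouping the terms by turns, we get
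\[
(1-4\eps)\weight(\cC')\le\sum_{(u,x,v)}\bigl((1-p)I_u(x)+pI_v(x)\bigr)\le\frac12\sum_{(u,x,v)}\bigl(I_u(x)+I_v(x)\bigr)+\eps n.
\]
Since any two vertices are joined by at most one edge, each term $I_y(x)$ occurs at most once in the last sum. That sum is therefore at most $\sum_yT_y\le n/(1-4\eps)$. As $\eps$ can be taken arbitrarily small, both statements follow.
\end{proof}

\subsection{Digraphs whose cycles have comparable lengths}

Let $G$ be an $n$-vertex digraph as in Theorem~\ref{thm:girth}, and suppose that $\Delta\le\delta k^2$, where $\delta$ is sufficiently small in terms of $\eta$. We may assume that there are no isolated vertices. Since $\Delta\ge1$, the number $k$ is large in terms of $\eta$. The plan is to find vertex-disjoint cycles which are incident with many edges, and whose neighbours are well spread out. We then contract these cycles and use Lemma~\ref{lem:potential} to link many of them together. Put
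\[
\theta=\eta/10^7,\quad g=\lfloor\eta k/3\rfloor,\quad s=\lceil16/\theta^2\rceil,\quad s'=\lceil4/\eta\rceil s,\quad \beta=\theta/(2\Delta),\quad\rho=\beta\theta,\quad t=\rho k^2.
\]
Then $g\ge\eta k/4$, and $t\ge\theta^2/(2\delta)$ is large in terms of $\eta$.

For $B\subseteq V(G)$ and $x\in B$, let $L(B,x)$ be the set of $y\in B$ such that no walk from $x$ to $y$ has length between $1$ and $g$. We make two observations.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} For any $N\ge0$, at most $2N$ vertices $x\in B$ have $|L(B,x)|\le N$.
\item\label{L2} Let $x_0\dots x_j$ be a walk with $j\le g$, and let $B_i\subseteq N^+(x_i)$. Then the sets $L(B_i,x_{i+1})$, taken over all $i<j$ with $x_{i+1}\in B_i$, are pairwise disjoint.
\end{enumerate}
Indeed, $G$ has no cycle of length at most $2g$. So $x\in L(B,x)$, and for distinct $x,y\in B$ we have $x\in L(B,y)$ or $y\in L(B,x)$. The sets belonging to any $N'$ vertices thus have total size at least $N'(N'+1)/2$, which gives~\ref{L1}. For~\ref{L2}, note that if $i<i'$, then every vertex of $B_{i'}$ is reached from $x_{i+1}$ by a walk of length $i'-i$.

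For a cycle $C$, write
\[
d(C)=\sum_{v\in C}d(v),\qquad \mu(C)=\prod_{v\in C}\frac1{d(v)},\qquad \sigma(C)=\frac{d(C)}{k^2}+\sum_{v\in C}\frac1{d(v)}.
\]
We measure how concentrated the edges leaving and entering $C$ are by
\[
b^\pm(C)=\sum_{u\in V(G)}\bigl(|N^\mp(u)\cap V(C)|-s'\bigr)_+,\qquad b(C)=\max\{b^+(C),b^-(C)\}.
\]

\begin{lemma}\label{lem:loops}
There is $K=K(\eta)$ such that, summing over all cycles of $G$,
\[
\sum_C\mu(C)\exp\bigl(\beta b(C)-\rho d(C)-\sigma(C)\bigr)\le Kn/k^2.
\]
\end{lemma}

\begin{proof}
Reversing all edges preserves $\mu$, $d$ and $\sigma$, so it suffices to prove this with $b^+$ in place of $b$. Let $\Phi(C)=\exp(\beta b^+(C)-\rho d(C))$. We show that for every integer $T\ge1$, the sum of $\mu(C)\Phi(C)$ over the cycles with $\sigma(C)\le T$ is $O_\eta(T^3n/k^2)$. The lemma follows on multiplying by $e^{1-T}$ and summing over $T$.

Let $X_0,X_1,\dots$ be the simple random walk from a vertex $v$, run for $\lfloor k\rfloor$ steps, and let $d_i=d(X_i)$. Split the indices $0,\dots,\lfloor k\rfloor-1$ into at most $\lceil4/\eta\rceil$ blocks of at most $g$ consecutive indices. Let $B_i$ be the set of those out-neighbours of $X_i$ which are out-neighbours of $X_j$ for at least $s$ earlier indices $j$ of the same block, and let $a_i=|B_i|$. Let $\xi_i$ be the indicator of the event that $X_{i+1}\in B_i$ and $|L(B_i,X_{i+1})|>a_i/4$. By~\ref{L1}, this event has probability at least $a_i/(2d_i)$ given $X_0,\dots,X_i$. Since $1-e^{-y}\ge y/2$ for $0\le y\le1$, it follows that
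\[
W_j=\exp\Bigl(\frac1\Delta\sum_{i<j}\Bigl(\frac{a_i^2}{4d_i}-a_i\xi_i\Bigr)\Bigr)
\]
is a supermartingale with $W_0=1$.

Over any initial part of a block, the union of the sets $B_i$ has size at most $\sum d_i/s$. So~\ref{L2} gives $\sum_{i<j}a_i\xi_i\le\frac4s\sum_{i<j}d_i\le\frac{\theta^2}4\sum_{i<j}d_i$. Together with $a_i^2/(4d_i)\ge\theta a_i/2-\theta^2d_i/4$, this yields $W_j\ge\exp\bigl(\sum_{i<j}(\beta a_i-\rho d_i)\bigr)$. If $X_0,\dots,X_{\ell-1}$ are the vertices of a cycle $C$ in order, then $\sum_{i<\ell}a_i\ge b^+(C)$. As $\beta a_{\ell-1}\le\theta/2$, we then have
\begin{equation}\label{eq:mart}
W_{\ell-1}\ge\Phi(C)/2 .
\end{equation}

Fix $T$ and let $R=\lceil128e^{16}T^2/\eta^2\rceil$. Call a vertex \emph{big} if its degree is at least $\eta k/(2T)$. If $\sigma(C)\le T$, then at least half of the vertices of $C$ are big. Call an edge $xv$ of $C$ with $x$ big \emph{clean} if $v$ has at most $R$ in-neighbours on $C$, and \emph{crowded} otherwise. At least a quarter of the edges of $C$ are clean, or at least a quarter are crowded. We treat these two kinds of cycles in turn.

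Fix $v$ and $j\le R$. Consider the cycles $C$ which enter $v$ along a clean edge $xv$ and contain exactly $j$ in-neighbours of $v$. The walk from $v$ follows $C$ up to $x$ with probability $\mu(C)d(x)$, and in that case it arrives at $x$ on its $j$-th visit to $N^-(v)$. These events are disjoint. Optional stopping at the $j$-th visit, together with~\eqref{eq:mart}, gives $\sum_C\mu(C)\Phi(C)\le4T/(\eta k)$. We sum this over $v$ and $j$. Every cycle of the first kind is counted at least $\eta k/4$ times, so these cycles contribute at most $16TRn/(\eta k)^2$.

A cycle $C$ of the second kind has $g$ consecutive edges of which at least $g/4$ are crowded. Choose its starting vertex $v$ so that, when the walk follows $C$, these are the last $g$ edges of the path $X_0\dots X_{\ell-1}$, where $\ell=|C|$. Let $B_i'$ be the set of out-neighbours of $X_i$ with more than $R$ in-neighbours in $\{X_0,\dots,X_i\}$. Put $N=8Tk^2/(Rg)$. Call step $i$ \emph{rare} if $X_i$ is big, $X_{i+1}\in B_i'$ and $|L(B_i',X_{i+1})|\le N$. By~\ref{L1}, given the past, a step is rare with probability at most $4NT/(\eta k)\le e^{-16}$.

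Suppose that the walk follows $C$, and let $X_iX_{i+1}$ be a crowded edge among the chosen $g$ edges. All in-neighbours of $X_{i+1}$ on $C$ lie in $\{X_0,\dots,X_i\}$, because there is no cycle of length at most $g$. So $X_{i+1}\in B_i'$. The union of the sets $B'_i$ with $i<\ell$ has size at most $d(C)/R\le Ng/8$. By~\ref{L2}, at least $g/8$ of the chosen $g$ steps are rare. For fixed $v$ and $\ell$, this has probability at most $2^ge^{-2g}\le e^{-g}$. Moreover, $\Phi(C)\le e^{\beta d(C)}\le e^{\theta k/2}\le e^{g/2}$. So the cycles of the second kind contribute at most $nke^{-g/2}\le n/k^2$.
\end{proof}

To find many disjoint cycles, we use an inequality of Gurvits~\cite{G11,GS14}, which extends one of Schrijver~\cite{S98}. If $A$ is a non-negative square matrix, and $P$ is a doubly stochastic matrix with $P_{uv}=0$ whenever $A_{uv}=0$, then
\begin{equation}\label{eq:bethe}
\log\per A\ge\sum_{u,v}\Bigl(P_{uv}\log\frac{A_{uv}}{P_{uv}}+(1-P_{uv})\log(1-P_{uv})\Bigr).
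\end{equation}
Here a term whose coefficient is zero is read as zero.

\begin{lemma}\label{lem:packing}
There is a family $\cF$ of vertex-disjoint cycles with $\sum_{C\in\cF}d(C)\ge\eta^2tn/8$, such that every $C\in\cF$ has $b(C)\le4\theta d(C)$ and $d(C)>4\Delta$.
\end{lemma}

\begin{proof}
Let $q_u=\rho d(u)<1$. For every edge $uv$, put $A_{uv}=\exp(2q_u-1/d(u))/d(u)$ and $P_{uv}=\rho$. Put $A_{uu}=1$ and $P_{uu}=1-q_u$, and let all other entries be zero. As $G$ is Eulerian, $P$ is doubly stochastic. Row $u$ contributes
\[
2q_u^2-\rho+d(u)(1-\rho)\log(1-\rho)-(1-q_u)\log(1-q_u)\ge2q_u^2-\rho-q_u+(1-q_u)q_u=q_u^2-\rho
\]
to the right-hand side of~\eqref{eq:bethe}. The average of $q_u$ is at least $\rho\eta k$, so convexity gives $\log\per A\ge(\eta^2t^2-t)n/k^2$.

On the other hand, $\per A$ is a sum over all families $\cF$ of vertex-disjoint cycles. Let $\varphi(C)=4\rho d(C)-\beta b(C)-1$. Since $\rho\ge1/k^2$, a cycle $C$ contributes the factor
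\[
\mu(C)\exp\Bigl(2\rho d(C)-\sum_{v\in C}\frac1{d(v)}\Bigr)\le e^{\varphi(C)}\cdot\mu(C)\exp\bigl(1+\beta b(C)-\rho d(C)-\sigma(C)\bigr).
\]
For non-negative numbers $y_C$ we have $\sum_{\cF}\prod_{C\in\cF}y_C\le\exp(\sum_Cy_C)$. So Lemma~\ref{lem:loops} gives
\[
\log\per A\le eKn/k^2+\max_{\cF}\sum_{C\in\cF}\varphi(C).
\]
As $t$ is large, a maximising family has $\sum_{C\in\cF}\varphi(C)\ge\eta^2t^2n/(2k^2)$, and hence $\sum_{C\in\cF}d(C)\ge\eta^2tn/8$. By maximality, each of its cycles has $\varphi(C)\ge0$. This gives $b(C)\le4\theta d(C)$ and $d(C)\ge1/(4\rho)>4\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Take $\cF$ from Lemma~\ref{lem:packing} and put $d(\cF)=\sum_{C\in\cF}d(C)$. Let $G^*$ be obtained from $G$ by contracting each cycle of $\cF$ to a vertex, deleting loops and merging parallel edges. We define a digraph $H$ to which Lemma~\ref{lem:potential} applies, with $G^*$ in place of $G$.

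Start with four copies of every edge of $G$. For $C\in\cF$, list the vertices of $C$ in cyclic order, giving $4d(v)$ consecutive \emph{slots} to each vertex $v$. Match the slots of $v$ with the edges entering $v$, and also with the edges leaving $v$. Split the slots into four quarters $Q_i$, $i\in\mathbb Z_4$, each consisting of $d(C)$ consecutive slots. Now replace $V(C)$ by four vertices $(C,i)$. The incoming edges matched with $Q_i$ end at $(C,i)$, and the outgoing edges matched with $Q_{i+2}$ start at $(C,i)$. Doing this for all $C\in\cF$ gives an Eulerian digraph $H$. Let $\pi$ send each $(C,i)$ to the vertex of $G^*$ obtained from $C$, and fix all other vertices.

The slots in $Q_i$ trace a subpath of $C$, say of length $\ell_i$, and $\sum_i\ell_i\ge|C|-4$. Give each of the $d(C)$ edges leaving $(C,i)$ the weight $\ell_{i+1}/(2k)$. Edges leaving the other vertices of $H$ get weight $0$. Then
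\[
\weight(H)\ge\sum_{C\in\cF}d(C)\,\frac{|C|-4}{2k}\ge\frac{\eta}{4}\,d(\cF).
\]

Let $P$ be a path of $H$ that is mapped bijectively onto a subpath of a cycle of $G^*$. We lift this cycle to $G$. Represent each of its edges by an edge of $G$, using the edges given by $P$ where they are prescribed. In each contracted cycle $C$, walk along $C$ from the point of entry to the point of exit. The result is a cycle of $G$, so it has length at most $k$. Suppose that $(C,i)$ is an inner vertex of $P$. Every vertex has at most $4\Delta<d(C)$ slots, so no vertex has slots in both $Q_i$ and $Q_{i+2}$. Hence the lifted cycle traverses the whole subpath traced by $Q_{i+1}$. It follows that the edges of $P$ after the first have total weight at most $1/2$, and so $\weight(P)\le1$. Lemma~\ref{lem:potential} now gives $\weight(H)\le6000M$.

It remains to bound $M$. By the definition of $b$, the vertices not covered by $\cF$ contribute at most $4s'n+8\sum_{C\in\cF}b(C)$. For $C\in\cF$, the digraph $G$ has at most $s'k+b(C)$ edges in each direction between $C$ and any set of at most $k$ vertices. So $M((C,i))\le4(s'k+b(C))$. Since $|\cF|\le n/(\eta k)$, we obtain
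\[
M\le20s'n/\eta+24\sum_{C\in\cF}b(C)\le20s'n/\eta+96\,\theta\, d(\cF).
\]
As $6000\cdot96\,\theta<\eta/8$, the two bounds on $\weight(H)$ give $d(\cF)\le10^6s'n/\eta^2$. But $s'$ depends only on $\eta$, while $d(\cF)\ge\eta^2tn/8$ and $t\ge\theta^2/(2\delta)$. This is a contradiction for small enough $\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHY25} J.~Ai, G.~Gutin, F.~He and A.~Yeo. Note on long directed cycles in Eulerian digraphs. arXiv:2510.26426, 2025.

\bibitem{BW26} H.~Bai and X.~Wu. A proof of the Bollob\'as--Scott conjecture on heavy cycles. arXiv:2612.21974, 2026.

\bibitem{BS96} B.~Bollob\'as and A.~D. Scott. A proof of a conjecture of Bondy concerning paths in weighted digraphs. \emph{J. Combin. Theory Ser. B}, 66:283--292, 1996.

\bibitem{EG59} P.~Erd\H{o}s and T.~Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

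\bibitem{G11} L.~Gurvits. Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation. arXiv:1106.2844, 2011.

\bibitem{GS14} L.~Gurvits and A.~Samorodnitsky. Bounds on the permanent and some applications. In \emph{Proc. 55th IEEE Symposium on Foundations of Computer Science}, 2014.

\bibitem{HMSSY13} H.~Huang, J.~Ma, A.~Shapira, B.~Sudakov and R.~Yuster. Large feedback arc sets, high minimum degree subgraphs, and long cycles in Eulerian digraphs. \emph{Combin. Probab. Comput.}, 22:859--873, 2013.

\bibitem{JST21} O.~Janzer, B.~Sudakov and I.~Tomon. Long directed paths in Eulerian digraphs. arXiv:2101.11601, 2021.

\bibitem{KLM21} C.~Knierim, M.~Larcher and A.~Martinsson. Note on long paths in Eulerian digraphs. arXiv:2103.05330, 2021.

\bibitem{KLMN21} C.~Knierim, M.~Larcher, A.~Martinsson and A.~Noever. Long cycles, heavy cycles and cycle decompositions in digraphs. \emph{J. Combin. Theory Ser. B}, 148:125--148, 2021.

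\bibitem{MV26} D.~Mubayi and J.~Verstra\"ete. Erd\H{o}s--S\'os for digraphs. arXiv:2609.10987, 2026.

\bibitem{RS26} O.~Riordan and A.~Scott. A short proof of the Erd\H{o}s--S\'os Conjecture. arXiv:2609.15893, 2026.

\bibitem{S98} A.~Schrijver. Counting 1-factors in regular bipartite graphs. \emph{J. Combin. Theory Ser. B}, 72:122--135, 1998.

\bibitem{S26} V.~Sivashankar. Zero-sum cycles in regular digraphs. arXiv:2608.14515, 2026.

\bibitem{V12} N.~K. Vishnoi. A permanent approach to the traveling salesman problem. In \emph{Proc. 53rd IEEE Symposium on Foundations of Computer Science}, 2012.

\end{thebibliography}
\end{document}
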